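\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{altman}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Altman's theorem by counting roots on lines]{Altman's theorem on random differences\\ by counting roots on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $S$ consist of at most $\binom{n+1}{2}-11n\log_p n$ random points of $\F_p^n$. Altman proved that, with high probability, some quadratic form has no zero in $S$. Consequently some dense subset of $\F_p^n$ has no three-term progression with common difference in $S$. We prove this in under a page, using only a dimension count and the fact that a quadratic in one variable has at most two roots. The same argument works for progressions of any length $k\le p$.
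\end{abstract}

\maketitle

\section{Introduction}

The main theorem of \cite{Alt} is the following (Theorem 3.1 and Corollary 3.2 in the version of May 2019). It shows that Roth's theorem with random differences in $G=\F_p^n$ needs at least order $\log^2|G|$ differences.

\begin{altman}[Altman]
Fix an odd prime $p$. Form $S\subset\F_p^n$ by selecting at most $\binom{n+1}{2}-11n\log_p n$ elements independently and uniformly at random. Then, with probability tending to $1$ as $n\to\infty$:
\begin{enumerate}
\item[(a)] some $n\times n$ matrix $M$ over $\F_p$ has $d^\top Md\neq0$ for all $d\in S$;
\item[(b)] some $A\subset\F_p^n$, of density bounded below by a positive constant independent of $n$, contains no progression $x,x+d,x+2d$ with $d\in S$.
\end{enumerate}
\end{altman}

The paper \cite{Alt} also has results over the integers, conditional on a conjecture about nilsequences. They are not our subject.

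\subsection*{Known proofs and results}
Altman bounds the probability that a large space of quadratic forms vanishes at a random point. He writes this probability as a character sum and bounds each term by a Gauss sum estimate. He then splits the sum according to rank and counts the matrices of low rank.

Bri\"et \cite{Bri} extended Theorem A to $k$-term progressions, for $p\ge k$, with $\binom{n+k-2}{k-1}-O_{p,k}(n^{k-2}\log^2n)$ differences. He used character sums and a theorem on subspaces of tensors of high analytic rank. Zheng \cite{Zhe} improved $\log^2n$ to $(\log n)^{1+o(1)}$ using the Moshkovitz--Zhu comparison between partition rank and analytic rank.

Two results stronger than Theorem A are known, with considerably longer proofs. Cascudo, Cramer, Mirandola and Z\'emor \cite{CCMZ} had shown, in the language of codes, that $m$ random points impose independent conditions on quadratic forms with high probability whenever $\binom{n+1}2-m\to\infty$. They count the forms of each rank and their zeros, and then use a puncturing argument. Recently Altman and Tung \cite{AT} found that the sharp threshold for (a) is
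\[
\Big(\frac{\log p}{\log(p/(p-1))}+o(1)\Big)\binom n2 .
\]
They also treat higher degrees, and they improve the leading constant in the lower bounds for progressions. Their second moment argument again relies on exponential sums and a count of low-rank polynomials.

Coding theory offers another route. Over $\F_2$, Abbe, Shpilka and Wigderson \cite{ASW} proved an analogous independence statement using Wei's theorem \cite{Wei} on the generalized Hamming weights of Reed--Muller codes. Luh \cite{Luh} sharpened their statement for fixed degree. Over $\F_p$ the corresponding input is the theorem of Heijnen and Pellikaan \cite{HP}, which determines exactly how many common zeros a space of polynomials of given degree and dimension can have. On that route the work lies in the extremal theorem.

\subsection*{What is new}
The contribution is the proof. Given a space of quadratic forms and a direction $v$, we pass to the subspace of forms that are invariant under translation by $v$. This costs at most $n$ dimensions, and for a suitable $v$ it multiplies the number of common zeros by at least $p/2$. This one step replaces the characters, the Gauss sums and the count of low-rank matrices. The rank of a form never appears, and no result from the papers above is used. We obtain the following explicit form of Theorem A.

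\begin{thm}\label{t:main}
Let $p$ be an odd prime, let $n\ge1$, and put $D=\binom{n+1}2$. Let $d_1,\dots,d_m$ be independent uniform points of $\F_p^n$. With probability at least
\[
1-m\,(2/p)^{(D-m)/n}
\]
there is a symmetric matrix $M$ with $d_i^\top Md_i\ne0$ for all $i$.
\end{thm}

This gives Theorem A with failure probability at most $n^{-2}$ and density at least $1/p$. The constant $11$ in Theorem A may also be lowered to any constant greater than $11/2$. Section~\ref{s:proof} contains the whole proof. Section~\ref{s:long}, which is not needed for Theorem A, shows that the same argument proves the theorems of Bri\"et and Zheng with a single factor $\log n$. We do not claim to improve the thresholds in \cite{CCMZ,AT}.

The reduction to a bound on common zeros is a variant of the one in \cite{ASW,Alt}. Counting roots line by line is the idea behind the Schwartz--Zippel lemma \cite{Sch,Zip}. Estimates like Lemma~\ref{l:zeros} can also be extracted from \cite{HP}. What is new, to our knowledge, is the short induction that proves it.

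\section{The proof}\label{s:proof}

For a linear space $V$ of symmetric $n\times n$ matrices over $\F_p$, with $p$ odd, let
\[
Z(V)=\{x\in\F_p^n: x^\top Mx=0\text{ for all }M\in V\}.
\]

\begin{lemma}\label{l:zeros}
$|Z(V)|\le(2/p)^{(\dim V)/n}\,p^n$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Choose a nonzero $M\in V$ and a vector $v$ with $v^\top Mv\ne0$. (As $p$ is odd, one of the vectors $e_i$ or $e_i+e_j$ will do.) The subspace
\[
W=\{N\in V: Nv=0\}
\]
is cut out by $n$ linear equations and omits $M$, so $\dim V-n\le\dim W<\dim V$.

For $N\in W$ we have $(x+tv)^\top N(x+tv)=x^\top Nx$. Hence $Z(W)$ is a disjoint union of lines $\{x+tv:t\in\F_p\}$. On each of these lines, $(x+tv)^\top M(x+tv)$ is a quadratic in $t$ with leading coefficient $v^\top Mv\neq0$. So at most $2$ of the $p$ points of the line lie in $Z(V)$. Since $Z(V)\subset Z(W)$,
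\[
|Z(V)|\le\frac2p\,|Z(W)|\le\Big(\frac2p\Big)^{1+(\dim W)/n}p^n\le\Big(\frac2p\Big)^{(\dim V)/n}p^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $V_i$ be the space of symmetric matrices $M$ with $d_j^\top Md_j=0$ for all $j\ne i$. It has dimension at least $D-m$ and is independent of $d_i$. By the lemma, $d_i\in Z(V_i)$ with probability at most $(2/p)^{(D-m)/n}$. By the union bound, with the stated probability there is for every $i$ a matrix $M_i\in V_i$ with $d_i^\top M_id_i\neq0$. Then $M=M_1+\dots+M_m$ satisfies $d_i^\top Md_i=d_i^\top M_id_i\neq0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $2^{11}<3^7\le p^7$, we have $(2/p)^{11}<p^{-4}$. So for $m\le D-11n\log_pn$ the failure probability in Theorem~\ref{t:main} is at most $mn^{-4}\le n^{-2}$. This proves (a).

For (b), put $Q(x)=x^\top Mx$ and let $A$ be the largest of the $p$ level sets of $Q$. Its density is at least $1/p$. If $x,x+d,x+2d\in A$, then
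\[
2Q(d)=Q(x)-2Q(x+d)+Q(x+2d)=0,
\]
so $d\notin S$.
\end{proof}

\begin{remark}
The bound $n^{-2}$ is summable. By the Borel--Cantelli lemma, the conclusions therefore hold almost surely for all large $n$, however the samples for different $n$ are coupled. If $11$ is replaced by $c>0$, the same computation bounds the failure probability by $n^{2-4c/11}$, which tends to $0$ for $c>11/2$.
\end{remark}

\section{Longer progressions}\label{s:long}

\begin{thm}\label{t:long}
Let $k\ge3$, let $p\ge k$ be prime, and let $d_1,\dots,d_m$ be independent uniform points of $\F_p^n$, where
\[
m\le\binom{n+k-2}{k-1}-\frac{k+1}{\log(p/(k-1))}\,n^{k-2}\log n .
\]
With probability at least $1-n^{-2}$, some $A\subset\F_p^n$ of density at least $1/p$ contains no $k$-term progression with common difference in $\{d_1,\dots,d_m\}$.
\end{thm}

\begin{proof}
Put $r=k-1<p$. Let $D_s=\binom{n+s-1}{s}\le n^s$ be the number of monomials of degree $s$ in $n$ variables. For a linear space $V$ of homogeneous polynomials of degree $r$, let $Z(V)\subset\F_p^n$ be its set of common zeros. We claim that
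\begin{equation}\label{e:zeros}
|Z(V)|\le(r/p)^{(\dim V)/D_{r-1}}\,p^n .
\end{equation}
Again we use induction on $\dim V$, the case $V=\{0\}$ being trivial. Choose a nonzero $f\in V$. As $r<p$, there is a point $v$ with $f(v)\neq0$, and $v\ne0$ by homogeneity. After an invertible linear change of variables we may assume that $v=e_n$. The coefficient of $x_n^r$ in $f$ is then $f(e_n)\ne0$.

Let $W$ consist of the members of $V$ that do not involve $x_n$. Exactly $D_{r-1}$ monomials of degree $r$ involve $x_n$, and $f\notin W$, so
\[
\dim V-D_{r-1}\le\dim W<\dim V .
\]
The set $Z(W)$ contains $Z(V)$ and is a disjoint union of lines parallel to $e_n$. On each of them $f$ has at most $r$ zeros. Hence $|Z(V)|\le(r/p)|Z(W)|$, and \eqref{e:zeros} follows.

Now let $V_i$ be the space of homogeneous polynomials of degree $r$ that vanish at $d_j$ for all $j\neq i$. It is independent of $d_i$, and
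\[
\frac{\dim V_i}{D_{r-1}}\ge\frac{D_r-m}{n^{r-1}}\ge\frac{(r+2)\log n}{\log(p/r)} .
\]
By \eqref{e:zeros}, $d_i\in Z(V_i)$ with probability at most $n^{-r-2}$. Since $m\le n^r$, with probability at least $1-n^{-2}$ there is for every $i$ some $f_i\in V_i$ with $f_i(d_i)\neq0$. Then $F=f_1+\dots+f_m$ is nonzero at every $d_i$.

Let $A$ be a largest level set of $F$, so that $|A|\ge p^{n-1}$. For any $x$, the polynomial $t\mapsto F(x+td_i)$ has degree exactly $r$, because its coefficient of $t^r$ is $F(d_i)$. It therefore cannot take the same value at the $r+1$ distinct points $t=0,1,\dots,r$ of $\F_p$. So $A$ does not contain all of $x,x+d_i,\dots,x+(k-1)d_i$.
\end{proof}

\end{document}
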